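\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amscd, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ebar}{\overline{\Emb}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\nat}{\widetilde{\operatorname{Nat}}}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\comp}{\operatorname{c}}
\newcommand{\excess}{\operatorname{e}}
\newcommand{\config}{\operatorname{C}}
\newcommand{\Cbar}{\overline{\config}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

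\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Derivatives of Stable Embedding Functors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\Ebar(M,N)$ for the space of embeddings modulo immersions of $M$ in $N$. Arone expressed the layers of the orthogonal tower of $V\mapsto\Sigma^\infty\Ebar(M,N\times V)$ in terms of partitions marked by points of $M$, assuming that $M$ and $N$ are tame and that $N$ is stably parallelizable. We give a short proof of his theorem. The comparison map is obtained by evaluating an embedding at finitely many points. Evaluation is undefined where points collide, but on the $n$-th layer the collisions can be discarded for reasons of degree. The proof needs neither a model for the Taylor polynomials nor a convergence theorem from embedding calculus. It applies to every target manifold $N$, with a Thom space in place of a smash product.
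\end{abstract}

\maketitle

\section{Introduction}

Fix smooth manifolds $M$ and $N$, of dimensions $m$ and $d$, and an immersion $h\colon M\to N$. The regular homotopies from $h$ to an embedding form a space $\Ebar(M,N)$, the homotopy fiber of $\Emb(M,N)\to\Imm(M,N)$. Weiss' orthogonal calculus~\cite{WeissOrth} assigns a Taylor tower to the functor
$$V\mapsto\Sigma^\infty\Ebar(M,N\times V)$$
of a Euclidean space $V$. We denote its $n$-th layer, $n\ge1$, by $\D_n\Sigma^\infty\Ebar(M,N)$. A formula for this layer was proved by Arone~\cite{Arone}. For Euclidean targets it had been announced in~\cite{ALV}, where it is used to show that in high codimension the rational homology of $\Ebar(M,V)$ depends only on the rational homology type of $M$. It is also a proposed starting point for computing the unstable derivatives~\cite{MT}. The purpose of this paper is to give a simpler proof of the formula than the original one, which is the only other proof we know.

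To state the formula we need some definitions, all taken from~\cite{Arone}. A \emph{partition} $\Lambda$ is an equivalence relation on a finite set $s$, its \emph{support}. Its classes are called \emph{components}, and they form a set $\comp(\Lambda)$. The \emph{excess} of $\Lambda$ is $\excess(\Lambda)=|s|-|\comp(\Lambda)|$. For a map $f\colon s\to s'$, the image of $\Lambda$ generates a partition $f(\Lambda)$ of $s'$. We call $f\colon\Lambda\to f(\Lambda)$ a \emph{strict fusion} if $\excess(f(\Lambda))=\excess(\Lambda)$. The category $\calE_n$ has as objects the partitions of excess $n$ without singleton components, and as morphisms the strict fusions.

Write $\Lambda\le\mu$ when $\mu$ refines $\Lambda$. The refinements of $\Lambda$ form a poset $\calP(\Lambda)$, whose least element is $\Lambda$ and whose greatest element is the discrete partition $\hat1$. Collapsing all simplices of $|\calP(\Lambda)|$ that miss at least one of these two vertices gives a pointed space $T_\Lambda$. For a space $X$, put $X^\Lambda=X^s$ and
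$$\Delta^\Lambda X=\{\alpha\colon s\to X\mid \excess(\alpha(\Lambda))<\excess(\Lambda)\},$$
where $\alpha(\Lambda)$ is regarded as a partition of the image of $\alpha$. On $\calE_n$, the space $T_\Lambda$ is covariant in $\Lambda$ and the pair $(X^\Lambda,\Delta^\Lambda X)$ is contravariant.

The maps $s\to N$ that are constant on each component of $\Lambda$ form a submanifold $N^{\comp(\Lambda)}\subset N^s$. Let $\nu_\Lambda$ be its normal bundle. For $y\in N^s$, let $\Omega^\Lambda_yN$ be the space of paths in $N^s$ from $y$ to a point of $N^{\comp(\Lambda)}$. Equivalently, it is the space of extensions of $y$ over the mapping cylinder of $s\to\comp(\Lambda)$. Pull $\nu_\Lambda$ back to $\Omega^\Lambda_yN$ along the endpoint map, and let $(\Omega^\Lambda_yN)^{\nu_\Lambda}$ be the Thom space. As $\alpha$ runs through $M^\Lambda$, the spectra
$$\Psi(\Lambda,\alpha)=\map_*\left(T_\Lambda,\Sigma^\infty(\Omega^\Lambda_{h\alpha}N)^{\nu_\Lambda}\right)$$
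form a bundle. A morphism $f\colon\Lambda\to\Lambda'$ of $\calE_n$ gives maps $\Psi(\Lambda',\alpha')\to\Psi(\Lambda,\alpha'f)$. We write $\nat_{\calE_n}((M^\Lambda,\Delta^\Lambda M);\Psi)$ for the spectrum of families of sections, one for each $\Lambda$, that are compatible with these maps and trivial on $\Delta^\Lambda M$.

Finally, $S^{d\excess(\Lambda)}$ denotes the one-point compactification of $\R^d\otimes(\R^s/\R^{\comp(\Lambda)})$, and a manifold is \emph{tame} if it is the interior of a compact manifold, possibly with boundary.

\begin{theorem}\label{T: Main}
Let $M$ be tame. For every $N$ there is a natural weak equivalence
$$\D_n\Sigma^\infty\Ebar(M,N)\simeq\nat_{\calE_n}\left((M^\Lambda,\Delta^\Lambda M);\map_*\left(T_\Lambda,\Sigma^\infty(\Omega^\Lambda_{h\alpha}N)^{\nu_\Lambda}\right)\right).$$
If $N$ is stably parallelizable, a stable framing identifies the right hand side with
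$$\nat_{\calE_n}\left((M^\Lambda,\Delta^\Lambda M);\map_*\left(T_\Lambda,\Sigma^\infty\Omega^\Lambda_{h\alpha}N_+\wedge S^{d\excess(\Lambda)}\right)\right).$$
\end{theorem}

\begin{remark}
The case of a tame, stably parallelizable $N$ is \cite[Theorem 1.3]{Arone}. The version with Thom spaces is predicted in \cite[Remark 1.4]{Arone}. The equivalence is natural for open embeddings in $M$ and for embeddings in $N$, compatible with $h$. In particular, putting $N\times V$ for $N$ gives an equivalence of functors of $V$.
\end{remark}

Let us explain how the proof goes. Like Arone, we first treat the case where $M$ is a finite disjoint union $U$ of open balls. For a single $U$ this is a calculation with configuration spaces. The difficulty is to make the answer natural for inclusions that put several balls into one. In \cite[Sections 6 and 7]{Arone} this is done by embedding a stabilization of $N$ as an open subset of a Euclidean space, passing to embeddings that are translations on each ball, and constructing a model for the whole Taylor tower. The layer is then extracted through a sequence of changes of indexing category.

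We work with the layer from the start. Let $\Cbar(\Lambda,N)$ be the product, over the components $b$ of $\Lambda$, of the spaces $\Ebar(b,N)$, where $b$ is viewed as a zero-dimensional manifold. The functor $\Sigma^\infty\Cbar(\Lambda,N)$ has no layers above degree $\excess(\Lambda)$, and its layer in that degree is $\Psi$. So one would like to define the comparison map by composing an embedding of $U$ with the points $\alpha\in U^\Lambda$. This fails if $\alpha$ identifies two points in one component of $\Lambda$. However, $\alpha$ determines a partition $\lambda$ of $\pi_0U$, and we can first restrict the embedding separately to each of the groups of balls specified by $\lambda$. These restrictions lie in a space equivalent to $\Cbar(\lambda,N)$. If $\excess(\lambda)=n$, then composition with $\alpha$ is defined. If $\excess(\lambda)<n$, then the $n$-th layer vanishes and there is nothing to define. This observation gives the comparison map, its naturality in $U$, and its triviality on $\Delta^\Lambda U$, all at once. It uses no geometry of $N$.

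To pass from balls to a general $M$, Arone uses \cite[Proposition 10.9]{ALV}, which rests on the convergence of the embedding tower and on its homological form~\cite{WeissHom}. Only a crude excision estimate is really needed. We prove one directly, from the Mayer--Vietoris property and a single dimension count.

Several ingredients are borrowed. Lemma~\ref{L: Thom} and its proof by blowing up are from \cite[Lemma 5.2]{Arone}. Lemma~\ref{L: Resolution} extends \cite[Proposition 5.8]{Arone}, with a shorter argument of a kind familiar from the theory of arrangements~\cite{ZZ}. Lemma~\ref{L: Strict} plays the role of \cite[Lemma 8.1]{Arone}. All three are proved here. The concluding induction on handles is Weiss' \cite[Section 5]{WeissEmb}, and counting dimensions to obtain weak excision estimates is a standard idea; see~\cite{GKW}. Restriction of configurations along strict fusions also appears, for a different purpose, in recent work of Idrissi~\cite{Idrissi}.

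\medskip
{\bf Section by section outline}: Section~\ref{S: Preliminaries} lists the classical results that we quote. Section~\ref{S: Partitions} contains two lemmas on partitions. In Section~\ref{S: Limits} we replace $\nat$ with a homotopy limit. Section~\ref{S: Config} computes the layers for configuration spaces. The comparison map for unions of balls is constructed in Section~\ref{S: Balls}. In Section~\ref{S: Proof} we prove the excision estimate and deduce Theorem~\ref{T: Main}.

\section{Preliminaries}\label{S: Preliminaries}

\subsection{Spaces and spectra}
``Equivalence'' means weak equivalence. A natural map is allowed to be a zig-zag of natural transformations whose backward arrows are equivalences. For an unpointed space $X$, we let $\Sigma^\infty X$ be the homotopy fiber of $\Sigma^\infty X_+\to\Sigma^\infty S^0$. This functor preserves homotopy pushouts and the connectivity of maps. So does the passage from spaces over a fixed base to their homotopy fibers. A cube of spectra is (homotopy) cartesian if and only if its total homotopy cofiber is trivial.

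We need one fact about open covers \cite[Proposition 4.6]{DI}. Suppose that $X$ has an open cover in which each intersection of two members is a union of members. Then the homotopy colimit of the members, ordered by inclusion, maps to $X$ by an equivalence.

\subsection{Orthogonal calculus}
Every spectrum $G(N)$ constructed below depends continuously on $N$ with respect to embeddings. We always regard it as the functor $V\mapsto G(N\times V)$, with $h$ replaced by $(h,0)$. The symbol $\D_n$ and the word ``homogeneous'' refer to this functor. We use the following facts from \cite{WeissOrth, WeissErr}, for functors with values in spectra.
\begin{enumerate}
\item[(O1)] $\D_n$ commutes with finite homotopy limits and colimits.
\item[(O2)] For any spectrum $E$, the functor $V\mapsto E\wedge S^{\R^j\otimes V}$ is homogeneous of degree $j$.
\item[(O3)] If there is a constant $a$ such that $G(V)$ is $((n+1)\dim V-a)$-connected for all $V$, then the $n$-th Taylor polynomial of $G$ is trivial, and hence so is $\D_nG$.
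\end{enumerate}

\subsection{Embeddings and immersions}
Spaces of smooth maps have the weak $C^\infty$ topology. Compact submanifolds may have corners, which we round when necessary.
\begin{enumerate}
\item[(E1)] The functors $\Emb(-,N)$ and $\Imm(-,N)$, and therefore $\Ebar(-,N)$, take isotopy equivalences to equivalences. The same holds for the inclusion of the interior of a compact manifold, by pushing in along a collar.
\item[(E2)] Let $U$ be a finite disjoint union of copies of $\R^m$, and let $k\subset U$ contain one point of each. Then restriction $\Ebar(U,N)\to\Ebar(k,N)$ is an equivalence. Indeed, differentiation at $k$ identifies $\Imm(U,N)$ up to homotopy with a bundle of frames over $N^k$, and $\Emb(U,N)$ with the part of this bundle lying over $\Emb(k,N)$.
\item[(E3)] If a compact manifold $K$ is obtained from $K'$ by attaching handles and $\dim K<\dim N$, then restriction $\Imm(K,N)\to\Imm(K',N)$ is a Serre fibration. This is the covering homotopy theorem of Smale--Hirsch theory \cite{Smale, Hirsch}.
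\end{enumerate}

\section{Partitions}\label{S: Partitions}

\begin{lemma}\label{L: Excess}
Let $\Lambda$ be a partition of $s$ and let $f\colon s\to s'$ be a map. Then $\excess(f(\Lambda))\le\excess(\Lambda)$. If equality holds, then $f$ preserves the excess of every refinement of $\Lambda$, and $f$ is injective on every component of $\Lambda$.
\end{lemma}

\begin{proof}
Let $R(\Lambda)$ be the kernel of $\Z[s]\to\Z[\comp(\Lambda)]$. It is free of rank $\excess(\Lambda)$, and it is generated by the differences $x-y$ of equivalent elements. Hence $f$ maps $R(\Lambda)$ onto $R(f(\Lambda))$. This gives the inequality, with equality exactly when $f$ is injective on $R(\Lambda)$. In that case $f$ is injective on $R(\mu)\subset R(\Lambda)$ for each refinement $\mu$, and it kills no nonzero generator $x-y$.
\end{proof}

A strict fusion $\Lambda\to\Lambda'$ therefore induces an excess-preserving map of posets $\calP(\Lambda)\to\calP(\Lambda')$. This map respects the subposets
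$$\calP^0(\Lambda)=\calP(\Lambda)\setminus\{\hat1\},\qquad \calP^{00}(\Lambda)=\calP(\Lambda)\setminus\{\Lambda,\hat1\}.$$
Since $|\calP(\Lambda)|$ is the cone on $|\calP^0(\Lambda)|$ with apex $\hat1$, there is a homeomorphism of functors on $\calE_n$
\begin{equation}\label{E: T}
T_\Lambda\cong S^1\wedge\left(|\calP^0(\Lambda)|/|\calP^{00}(\Lambda)|\right).
\end{equation}
The inequality in the lemma shows that any map $X\to X'$ carries $\Delta^\Lambda X$ into $\Delta^\Lambda X'$. This applies at each time of a homotopy, so $X\mapsto(X^\Lambda,\Delta^\Lambda X)$ preserves homotopy equivalences.

\begin{remark}
Our definitions agree with those of~\cite{Arone}. There a fusion is called strict if it induces an isomorphism on $\Z^s/\Z^{\comp(\Lambda)}$, and this group is the dual of $R(\Lambda)$. Also, by Lemma~\ref{L: Excess}, $\Delta^\Lambda X$ is the union of those diagonals $X^{\comp(\mu)}$ for which $s\to\comp(\mu)$ lowers the excess of $\Lambda$. These are Arone's bad diagonals.
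\end{remark}

For a set $k$, let $\Pi_n(k)$ be the set of objects of $\calE_n$ whose support is a subset of $k$. If $k$ is finite, adding singletons identifies $\Pi_n(k)$ with the set of all partitions of $k$ of excess $n$.

\begin{lemma}\label{L: Free}
For every set $k$ there is an isomorphism of contravariant functors of $\Lambda\in\calE_n$
$$k^\Lambda\cong\Delta^\Lambda k\ \sqcup\coprod_{\lambda\in\Pi_n(k)}\calE_n(\Lambda,\lambda).$$
\end{lemma}

\begin{proof}
Let $\alpha\in k^\Lambda\setminus\Delta^\Lambda k$. By Lemma~\ref{L: Excess}, $\alpha$ is injective on each component, so the partition $\lambda=\alpha(\Lambda)$ of its image has no singletons. Thus $\alpha$ is a morphism $\Lambda\to\lambda$ for a unique $\lambda\in\Pi_n(k)$. Conversely, each such morphism is a point of $k^\Lambda\setminus\Delta^\Lambda k$.
\end{proof}

\section{Twisted natural transformations and homotopy limits}\label{S: Limits}

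By a \emph{diagram} we mean a contravariant functor from $\calE_n$ to spaces, such as $M^\bullet\colon\Lambda\mapsto M^\Lambda$ or its subdiagram $\Delta^\bullet M$. A diagram $X$ has a category of singular simplices $\calC(X)$. An object is a pair $(\Lambda,\sigma)$, where $\sigma\colon\Delta_p\to X(\Lambda)$ is a singular simplex. A morphism $(\Lambda,\sigma)\to(\Lambda',\sigma')$ consists of a morphism $f\colon\Lambda\to\Lambda'$ and a simplicial operator carrying $X(f)\circ\sigma'$ to $\sigma$.

A \emph{coefficient system} on $X$ is a contravariant functor $G$ from $\calC(X)$ to spectra that takes the morphisms with $f=\mathrm{id}$ to equivalences. It pulls back to any diagram $Y$ over $X$. Put
$$\Gamma(Y;G)=\holim_{\calC(Y)}G,\qquad \Gamma(Y,Y_0;G)=\hofiber\left(\Gamma(Y;G)\to\Gamma(Y_0;G)\right).$$
This is the usual cohomology of a diagram of spaces with twisted coefficients. It has two standard properties.
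\begin{enumerate}
\item[(H1)] $\Gamma(-;G)$ preserves objectwise equivalences, and takes homotopy colimits of diagrams over $X$ to homotopy limits.
\item[(H2)] For a space $B$ over $X(\lambda)$, the spectrum $\Gamma(\calE_n(-,\lambda)\times B;G)$ is equivalent, by restriction, to the homotopy limit of $G(\lambda,-)$ over the singular simplices of $B$. If $B$ is a point $x$, this is $G(\lambda,x)$.
\end{enumerate}
To see (H1), write $\Gamma(Y;G)$ as a homotopy end in the manner of~\cite{DK}. It is the homotopy limit, over the twisted arrows $f\colon\Lambda\to\Lambda'$, of the cohomology spectrum of the space $Y(\Lambda')$ with local coefficients $Y(f)^*G(\Lambda,-)$, and each of these terms satisfies (H1). For (H2), note that the category of simplices of $\calE_n(-,\lambda)\times B$ is the product of that of $B$ with $\calE_n\downarrow\lambda$, which has a final object.

Now suppose we are given a locally trivial bundle of spectra over each $M^\Lambda$, with fibers $G(\Lambda,\alpha)$, together with continuous maps $G(\Lambda',\alpha')\to G(\Lambda,\alpha'f)$ that are functorial in $f$. We call this a \emph{system of bundles}. Taking sections over singular simplices turns it into a coefficient system on $M^\bullet$, which we also denote by $G$.

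\begin{lemma}\label{L: Strict}
If $M$ is tame and $G$ is a system of bundles, then the canonical map
$$\nat_{\calE_n}\left((M^\Lambda,\Delta^\Lambda M);G\right)\longrightarrow\Gamma(M^\bullet,\Delta^\bullet M;G)$$
is an equivalence.
\end{lemma}

\begin{proof}
Triangulate $M$, and so write $M=|J|$ for a simplicial set $J$. Then $(M^\Lambda,\Delta^\Lambda M)$ is the realization of $[p]\mapsto(J_p^\Lambda,\Delta^\Lambda J_p)$. Whether a simplex $\alpha\colon s\to J_p$ is degenerate depends only on the image of $\alpha$. By Lemma~\ref{L: Free} for $k=J_p$, the skeletal filtration therefore builds $M^\bullet$ from $\Delta^\bullet M$, in finitely many stages, by attaching free cells $\calE_n(-,\lambda)\times(\Delta_p,\partial\Delta_p)$.

Attaching such a cell changes the left side by a pullback of the fibration that restricts sections of $G(\lambda,-)$ from $\Delta_p$ to $\partial\Delta_p$. By (H1) and (H2), it changes the right side by the corresponding homotopy pullback. Induction on the stages proves the lemma for bundles of pointed spaces, and so for bundles of spectra if $\Gamma$ is formed levelwise. Since $M$ is tame, it is homotopy equivalent to a finite complex, and $(M^\bullet,\Delta^\bullet M)$ is equivalent to a pair with finitely many free cells. The levelwise construction thus has the correct stable homotopy type, even when the fibers are not $\Omega$-spectra.
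\end{proof}

\section{Configuration spaces}\label{S: Config}

Let $s$ be a finite set and $y\in N^s$. For a space $X$ over $N^s$, let $\overline X_y$ be its homotopy fiber at $y$. A point of it is a point of $X$ together with a path from $y$ to the image of that point. We abbreviate $\Sigma^\infty\overline X_y$ to $[X]$. The functor $[-]$ takes homotopy pushout squares to cartesian squares, and $[N^s]\simeq*$.

Using small ambient isotopies, one can move the initial point of a path while keeping its endpoint fixed. So the spaces $\overline X_y$ form a bundle over $N^s$, with local trivializations that are natural in $X$. All the constructions of this section, and in particular $\Psi$, thus give bundles and bundle maps as $y$ varies.

For $f\colon s\to s'$ let $f^\sharp\colon N^{s'}\to N^s$ be the induced map. For every partition $\mu$ of $s$, the definition of $f(\mu)$ gives
\begin{equation}\label{E: Preimage}
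(f^\sharp)^{-1}\left(N^{\comp(\mu)}\right)=N^{\comp(f(\mu))}.
\end{equation}

\begin{lemma}\label{L: Thom}
For a non-discrete partition $\mu$ of $s$ there is an equivalence
$$[N^s\setminus N^{\comp(\mu)}]\simeq\Omega\Sigma^\infty(\Omega^\mu_yN)^{\nu_\mu},$$
natural in $y$, in $N$, and with respect to strict fusions. Both sides are homogeneous of degree $\excess(\mu)$.
\end{lemma}

\begin{proof}
Let $B$ be the spherical blow-up of $N^s$ along $N^{\comp(\mu)}$. Its interior is $N^s\setminus N^{\comp(\mu)}$, its boundary is the bundle $S(\nu_\mu)$ of normal rays, and
$$\begin{CD}
S(\nu_\mu) @>>> B\\
@VVV @VVV\\
N^{\comp(\mu)} @>>> N^s
\end{CD}$$
is a homotopy pushout. Hence $[N^s\setminus N^{\comp(\mu)}]\simeq[B]$ is the homotopy fiber of $[S(\nu_\mu)]\to[N^{\comp(\mu)}]$. This map is induced by the projection of the sphere bundle of $\nu_\mu$ over $\Omega^\mu_yN$, whose mapping cone is the Thom space. This gives the equivalence.

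The square is functorial for smooth maps of pairs that are injective on normal spaces and take complements to complements. Maps induced by embeddings of $N$ have these properties. So does $f^\sharp$, by~\eqref{E: Preimage} and the same identity for tangent spaces. This proves naturality.

Replacing $N$ by $N\times V$ multiplies $\Omega^\mu_yN$ by a contractible space, and adds the trivial summand $(\R^s/\R^{\comp(\mu)})\otimes V$ to $\nu_\mu$. Homogeneity follows from (O2).
\end{proof}

For any partition $\Lambda$ of $s$, let $\config(\Lambda,N)\subset N^s$ consist of the maps that are injective on each component of $\Lambda$. Let $\Cbar_y(\Lambda,N)$ be its homotopy fiber at $y$. This is the product of the spaces $\Ebar(b,N)$ over the components $b$, and singleton components contribute contractible factors.

\begin{lemma}\label{L: Resolution}
The inclusions of $\config(\Lambda,N)$ into the complements of the diagonals induce an equivalence
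$$\Sigma^\infty\Cbar_y(\Lambda,N)\longrightarrow\holim_{\mu\in\calP^0(\Lambda)}\,[N^s\setminus N^{\comp(\mu)}].$$
\end{lemma}

\begin{proof}
For a subset $Q\subset\calP^0(\Lambda)$ that is closed downwards, put $X_Q=N^s\setminus\bigcup_{\mu\in Q}N^{\comp(\mu)}$. We show by induction on the size of $Q$ that
$$[X_Q]\longrightarrow\holim_{\mu\in Q}\,[N^s\setminus N^{\comp(\mu)}]$$
is an equivalence. The lemma is the case $Q=\calP^0(\Lambda)$.

If $Q$ is empty, both sides are trivial. If $Q$ has a greatest element $\mu$, both sides are $[N^s\setminus N^{\comp(\mu)}]$. Otherwise $Q=Q'\cup Q''$ for two smaller subsets that are closed downwards. The diagonals of two partitions intersect in the diagonal of their finest common coarsening. Therefore the open sets $X_{Q'}$ and $X_{Q''}$ have union $X_{Q'\cap Q''}$, while their intersection is $X_Q$. Also, the nerve of $Q$ is the union of the nerves of $Q'$ and $Q''$. So on both sides the value at $Q$ is the homotopy pullback of the values at $Q'$ and $Q''$ over the value at $Q'\cap Q''$.
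\end{proof}

By Lemma~\ref{L: Excess}, if $f\colon\Lambda\to\Lambda'$ is a strict fusion then $f^\sharp$ takes $\config(\Lambda',N)$ into $\config(\Lambda,N)$. Hence the spectra $\Sigma^\infty\Cbar_{h\alpha}(\Lambda,N)$, for $\Lambda\in\calE_n$ and $\alpha\in M^\Lambda$, form a system of bundles. We denote the associated coefficient system on $M^\bullet$ by $\Sigma^\infty\Cbar$.

\begin{proposition}\label{P: Config}
\mbox{}
\begin{enumerate}
\item If $\excess(\Lambda)<n$, then $\D_n\Sigma^\infty\Cbar_y(\Lambda,N)\simeq*$.
\item For a finite set $k$ and a basepoint $y\in N^k$, restriction induces an equivalence
$$\D_n\Sigma^\infty\Ebar(k,N)\longrightarrow\prod_{\lambda\in\Pi_n(k)}\D_n\Sigma^\infty\Cbar_y(\lambda,N).$$
\item There is an equivalence of coefficient systems $\D_n\Sigma^\infty\Cbar\simeq\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G(\mu)=[N^s\setminus N^{\comp(\mu)}]$. By Lemma~\ref{L: Resolution} and (O1),
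$$\D_n\Sigma^\infty\Cbar_y(\Lambda,N)\simeq\holim_{\calP^0(\Lambda)}\D_nG.$$
By Lemma~\ref{L: Thom}, $\D_nG(\mu)$ is trivial unless $\excess(\mu)=n$. This proves (1).

For (2), let $\Lambda$ be the indiscrete partition of $k$, and regard each $\lambda$ as a partition of $k$. The homotopy limit above is the totalization of a cosimplicial spectrum that has, in degree $p$, one factor $\D_nG(\mu_0)$ for each chain $\mu_0\le\dots\le\mu_p$. Only chains with $\excess(\mu_0)=n$ give nontrivial factors. Such a chain lies in $\calP^0(\lambda)$ for exactly one $\lambda$ of excess $n$, namely $\lambda=\mu_0$. So the map in (2) is an equivalence in every cosimplicial degree.

For (3), let $\Lambda\in\calE_n$. The chains of $\calP^0(\Lambda)$ not contained in $\calP^{00}(\Lambda)$ are those with $\mu_0=\Lambda$. Restriction of homotopy limits therefore gives a fibration sequence
$$\map_*\left(|\calP^0(\Lambda)|/|\calP^{00}(\Lambda)|,\,G(\Lambda)\right)\longrightarrow\holim_{\calP^0(\Lambda)}G\longrightarrow\holim_{\calP^{00}(\Lambda)}G.$$
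It is natural for strict fusions, by Lemma~\ref{L: Excess} and~\eqref{E: Preimage}. Taking $y=h\alpha$, we get a fibration sequence of coefficient systems. The middle term is $\Sigma^\infty\Cbar$, and $\D_n$ of the last term is trivial. By~\eqref{E: T} and Lemma~\ref{L: Thom}, the first term is equivalent to $\Psi$ and is homogeneous of degree $n$.
\end{proof}

\section{Derivatives for unions of balls}\label{S: Balls}

For an open subset $O\subset M$, put
$$F(O)=\D_n\Sigma^\infty\Ebar(O,N),\qquad L(O)=\Gamma\left(O^\bullet,\Delta^\bullet O;\D_n\Sigma^\infty\Cbar\right).$$
By Proposition~\ref{P: Config}(3) and Lemma~\ref{L: Strict}, the first statement of Theorem~\ref{T: Main} says that $F(M)\simeq L(M)$. Let $\calB(O)$ be the poset of open subsets of $O$ that are diffeomorphic to a finite disjoint union of copies of $\R^m$.

\begin{proposition}\label{P: Balls}
There is an equivalence $F(U)\simeq L(U)$ that is natural in $U\in\calB(M)$.
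\end{proposition}

\begin{proof}
Consider the triples $(U,\Lambda,\sigma)$ in which $U\in\calB(M)$, $\Lambda\in\calE_n$, and $\sigma$ is a singular simplex of $U^\Lambda$. They form a full subcategory of $\calB(M)\times\calC(M^\bullet)$. As a simplex is connected, $\sigma$ determines a map $\bar\sigma\colon s\to\pi_0U$, and so a partition $\lambda=\bar\sigma(\Lambda)$ of $\pi_0U$. For a component $b$ of $\lambda$, let $U_b$ be the union of the balls belonging to $b$. Define
$$A(U,\Lambda,\sigma)=\Sigma^\infty\prod_{b\in\comp(\lambda)}\Ebar(U_b,N).$$
Given a morphism $(U,\Lambda,\sigma)\to(U',\Lambda',\sigma')$, the partition $\lambda'$ is the image of $\lambda$ under $\pi_0U\to\pi_0U'$. This has two consequences. First, each $U_b$ lies in a unique $U'_{b'}$, so restriction makes $A$ a contravariant functor of triples. Second, $\excess(\lambda')\le\excess(\lambda)\le n$, so $A$ has a subfunctor
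$$A^0(U,\Lambda,\sigma)=\begin{cases}A(U,\Lambda,\sigma)&\text{if }\excess(\lambda)=n,\\ *&\text{if }\excess(\lambda)<n.\end{cases}$$

There are natural transformations of functors of triples
\begin{equation}\label{E: Zigzag}
\Sigma^\infty\Ebar(U,N)\longrightarrow A\longleftarrow A^0\longrightarrow\Sigma^\infty\Cbar.
\end{equation}
The first is restriction, and the second is the inclusion. The third has to be defined only when $\excess(\lambda)=n$. In that case $\bar\sigma$ is injective on each component of $\Lambda$, by Lemma~\ref{L: Excess}. So every point $\alpha$ of $\sigma$ maps each component of $\Lambda$ injectively into some $U_b$. A point of $\prod_b\Ebar(U_b,N)$ is a regular homotopy $g_t\colon U\to N$ from $h|_U$ to a map that embeds each $U_b$. The path $g_t\circ\alpha$ is then a point of $\Cbar_{h\alpha}(\Lambda,N)$, and it depends continuously on $\alpha$. This defines the third map. It is natural because it is given by composition.

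By (E2) and Proposition~\ref{P: Config}(1), $\D_nA$ is trivial whenever $\excess(\lambda)<n$. Hence $\D_nA^0\to\D_nA$ is an equivalence. Moreover, if $\sigma$ lies in $\Delta^\Lambda U$ then $\excess(\lambda)<n$, so $A^0$ is trivial over $\Delta^\bullet U$. Now apply $\D_n$ to~\eqref{E: Zigzag}, and then take homotopy limits over $\calC(U^\bullet)$. We obtain maps, natural in $U$,
\begin{equation}\label{E: Comparison}
F(U)\longrightarrow\Gamma(U^\bullet;\D_nA)\stackrel{\simeq}{\longleftarrow}\Gamma(U^\bullet,\Delta^\bullet U;\D_nA^0)\longrightarrow L(U).
\end{equation}

It remains to check that the composite is an equivalence for a fixed $U$. Choose $k\subset U$ with one point in each ball. Each $\lambda\in\Pi_n(k)$, together with the inclusion of its support in $U$, is an object of $\calC(U^\bullet)$ at which $A^0=A$. The inclusion $(k^\bullet,\Delta^\bullet k)\to(U^\bullet,\Delta^\bullet U)$ is an equivalence. So by Lemma~\ref{L: Free}, (H1) and (H2), projection to these objects is an equivalence
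$$L(U)\stackrel{\simeq}{\longrightarrow}\prod_{\lambda\in\Pi_n(k)}\D_n\Sigma^\infty\Cbar_h(\lambda,N).$$
Evaluating~\eqref{E: Zigzag} at the same objects, we see that the resulting map from $F(U)$ to this product is induced by the restrictions $\Ebar(U,N)\to\Ebar(k,N)\to\Cbar_h(\lambda,N)$. It is an equivalence by (E2) and Proposition~\ref{P: Config}(2).
\end{proof}

\section{Proof of the main theorem}\label{S: Proof}

We begin by extending the comparison map to every open set $O\subset M$. A finite subset of $O$ has arbitrarily small neighborhoods in $\calB(O)$. So the sets $U^\Lambda$, for $U\in\calB(O)$, form an open cover of $O^\Lambda$ in which each intersection of two members is a union of members. The same is true of the sets $\Delta^\Lambda U$ in $\Delta^\Lambda O$. Thus $(O^\bullet,\Delta^\bullet O)$ is the homotopy colimit of the pairs $(U^\bullet,\Delta^\bullet U)$. By (H1) and Proposition~\ref{P: Balls}, we get a natural map
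$$\theta_O\colon F(O)\longrightarrow\holim_{U\in\calB(O)}F(U)\simeq\holim_{U\in\calB(O)}L(U)\stackrel{\simeq}{\longleftarrow}L(O).$$
If $O\in\calB(M)$, then $O$ is the greatest element of $\calB(O)$, and $\theta_O$ is an equivalence.

Next we show that $F$ and $L$ behave in the same way when a handle is cut. Let $K\subset M$ be a compact submanifold of codimension zero, with a handle decomposition whose last handle $D^q\times D^{m-q}$ has index $q\ge1$. Choose disjoint round closed discs $B_0,\dots,B_{2n}$ in the interior of $D^q$, and put $H_i=B_i\times D^{m-q}$. For $S\subset\{0,\dots,2n\}$, let $K_S$ be the closure of $K\setminus\bigcup_{i\in S}H_i$, and let $O_S=\Int K_S$.

\begin{proposition}\label{P: Excision}
The cubes $S\mapsto L(O_S)$ and $S\mapsto F(O_S)$ are cartesian.
\end{proposition}

\begin{proof}
The support of an object $\Lambda$ of $\calE_n$ has at most $2n$ elements, so its image in $O_\emptyset$ misses some $H_i$. The open sets $O_{\{i\}}^\Lambda$ therefore cover $O_\emptyset^\Lambda$, and their intersections are the sets $O_S^\Lambda$. The same holds for the sets $\Delta^\Lambda O_S$. These are thus homotopy pushout cubes, and (H1) gives the statement about $L$.

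For $F$, put $N'=N\times V$, $d'=\dim N'$ and
$$r=(n+1)d'-(4n+2)m.$$
We will show that for $d'>m$ the total cofiber of $S\mapsto\Sigma^\infty\Ebar(K_S,N')$ is $(r-1)$-connected. In the finitely many remaining dimensions the total cofiber is bounded below. So the statement will follow from (E1), (O1) and (O3).

Let $I=\Imm(K,N')$, and let $W_S\subset I$ be the open set of immersions that are injective on $K_S$. It is the preimage of $\Emb(K_S,N')$ under the fibration $I\to\Imm(K_S,N')$ of (E3). Therefore restriction is an equivalence $\hofiber_h(W_S\to I)\to\Ebar(K_S,N')$. For an open set $Y\subset I$, let $\chi(Y)$ be the total cofiber of the cube
$$S\mapsto\Sigma^\infty\hofiber_h(W_S\cap Y\to I).$$
We have to show that $\chi(I)$ is $(r-1)$-connected.

Let $I_i\subset I$ be the set of immersions $g$ such that $g(x)\ne g(y)$ whenever $x\in H_i$, $y\in K$ and $x\neq y$. This set is open, because $K$ and $H_i$ are compact, and each point of $K$ has a neighborhood on which all maps sufficiently close to a given immersion are injective. We have $W_S\cap I_i=W_{S\cup\{i\}}\cap I_i$. So if $Y\subset I_i$, then all maps of the cube in direction $i$ are identities, and $\chi(Y)\simeq*$. Since $\chi(Y\cup Y')$ is the homotopy pushout of $\chi(Y)\leftarrow\chi(Y\cap Y')\to\chi(Y')$, adding the sets $I_i$ one at a time gives
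$$\chi(I\setminus Z)\simeq*,\qquad\text{where } Z=I\setminus(I_0\cup\dots\cup I_{2n}).$$
It is now enough to prove that $W\setminus Z\to W$ is $(r-1)$-connected for every open $W\subset I$. Indeed, taking $W=W_S$, this shows that the cofiber of $\chi(I\setminus Z)\to\chi(I)$ is $(r-1)$-connected.

If $g\in Z$, we can choose for every $i$ points $x_i\in H_i$ and $y_i\ne x_i$ with $g(x_i)=g(y_i)$. These points form a set $t$ with $2n+1\le|t|\le4n+2$. The partition of $t$ into fibers of $g$ has no singletons, so its excess is at least $|t|/2$, and hence at least $n+1$. Thus for every $g\in Z$ there is a partition $\mu$ of a set $t$, and an injection $\alpha\colon t\to K$, such that
$$|t|\le4n+2,\qquad\excess(\mu)\ge n+1,\qquad g\alpha\in(N')^{\comp(\mu)}.$$
There are finitely many such $\mu$ up to isomorphism.

Consider a map $u\mapsto g_u$ from $(D^p,\partial D^p)$ to $(W,W\setminus Z)$, with $p<r$. Since $W$ and $W\setminus Z$ are open, small perturbations do not change its homotopy class as a map of pairs. We may therefore assume that $(u,x)\mapsto g_u(x)$ extends smoothly to a neighborhood of $D^p\times K$ in $\R^p\times M$, and is generic in the sense of the multijet transversality theorem \cite[Theorem II.4.13]{GG}. Then for each $\mu$ as above, the pairs $(u,\alpha)$ with $\alpha$ injective and $g_u\alpha\in(N')^{\comp(\mu)}$ form a manifold of dimension
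$$p+m|t|-d'\excess(\mu)\le p-r<0.$$
So there are no such pairs, and the family misses $Z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Main}]
We claim that $\theta$ is an equivalence on the interior of every compact codimension zero submanifold $K\subset M$. Choose a handle decomposition of $K$, with the handles attached in order of increasing index. We use induction on the top index $q$ and, for fixed $q$, on the number of $q$-handles. If $q=0$, then $\Int K\in\calB(M)$ and we are done. Otherwise, form the manifolds $K_S$ from the last handle. A $q$-disc with $j\ge1$ holes is obtained from a collar on its outer boundary by attaching $j-1$ handles of index $q-1$. So for $S\ne\emptyset$, the manifold $K_S$ has a handle decomposition in which the last handle of $K$ is replaced by $|S|-1$ handles of index $q-1$. After reordering the handles, the induction hypothesis shows that $\theta$ is an equivalence on $O_S$ for all $S\ne\emptyset$. By Proposition~\ref{P: Excision}, it is an equivalence on $O_\emptyset=\Int K$. This proves the claim.

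Since $M$ is tame, removing a collar gives such a $K$ for which $\Int K\subset M$ is an isotopy equivalence. Both $F$ and $L$ take this inclusion to an equivalence, by (E1) and (H1). So $\theta_M$ is an equivalence. Together with Proposition~\ref{P: Config}(3) and Lemma~\ref{L: Strict}, this gives
$$\D_n\Sigma^\infty\Ebar(M,N)\simeq L(M)\simeq\Gamma(M^\bullet,\Delta^\bullet M;\Psi)\simeq\nat_{\calE_n}\left((M^\Lambda,\Delta^\Lambda M);\Psi\right).$$
None of these maps depends on a choice, and all are functorial for open embeddings in $M$ and for embeddings in $N$. This proves the first statement.

Finally, suppose we are given an isomorphism $TN\oplus\R^j\cong\R^{d+j}$. For a vector bundle $\xi$ on $N$, let $\xi_\Lambda$ be the quotient of $\xi^s|_{N^{\comp(\Lambda)}}$ by $\xi^{\comp(\Lambda)}$. This construction is additive in $\xi$ and natural in $\Lambda$, and $(TN)_\Lambda=\nu_\Lambda$. We thus obtain homeomorphisms, natural in $(\Lambda,\alpha)$,
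$$(\Omega^\Lambda_{h\alpha}N)^{\nu_\Lambda}\wedge S^{j\excess(\Lambda)}\cong\Omega^\Lambda_{h\alpha}N_+\wedge S^{d\excess(\Lambda)}\wedge S^{j\excess(\Lambda)}.$$
They are also natural in $V$, if $N\times V$ is given the product framing. Morphisms of $\calE_n$ act on the spheres $S^{j\excess(\Lambda)}$ by homeomorphisms. We can therefore cancel the last factor, naturally in $\Lambda$, by applying $\map_*(S^{j\excess(\Lambda)},\Sigma^\infty-)$. So the two systems of bundles in the theorem define equivalent coefficient systems. Lemma~\ref{L: Strict}, applied to each of them, gives the second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arone} G. Arone, \emph{Derivatives of embedding functors I: the stable case}, J. Topol. \textbf{2} (2009), 461--516. All references are to the preprint version, arXiv:0707.3489.

\bibitem{ALV} G. Arone, P. Lambrechts and I. Voli\'c, \emph{Calculus of functors, operad formality, and rational homology of embedding spaces}, Acta Math. \textbf{199} (2007), 153--198.

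\bibitem{DI} D. Dugger and D. Isaksen, \emph{Topological hypercovers and $\mathbb{A}^1$-realizations}, Math. Z. \textbf{246} (2004), 667--689.

\bibitem{DK} W. Dwyer and D. Kan, \emph{Function complexes for diagrams of simplicial sets}, Indag. Math. \textbf{45} (1983), 139--147.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{GKW} T. Goodwillie, J. Klein and M. Weiss, \emph{Spaces of smooth embeddings, disjunction and surgery}, in: Surveys on surgery theory, Vol. 2, Ann. of Math. Stud. 149, Princeton Univ. Press, 2001, 221--284.

\bibitem{Hirsch} M. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{Idrissi} N. Idrissi, \emph{Homotopy invariance of configuration spaces I: Highly connected manifolds}, arXiv:2612.11876.

\bibitem{MT} C. Malin and N. Taggart, \emph{Koszul duality and a classification of stable Weiss towers}, arXiv:2409.01335.

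\bibitem{Smale} S. Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. \textbf{69} (1959), 327--344.

\bibitem{WeissOrth} M. Weiss, \emph{Orthogonal calculus}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3743--3796.

\bibitem{WeissErr} M. Weiss, \emph{Erratum to ``Orthogonal calculus''}, Trans. Amer. Math. Soc. \textbf{350} (1998), 851--855.

\bibitem{WeissEmb} M. Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

\bibitem{WeissHom} M. Weiss, \emph{Homology of spaces of smooth embeddings}, Q. J. Math. \textbf{55} (2004), 499--504.

\bibitem{ZZ} G. Ziegler and R. \v{Z}ivaljevi\'c, \emph{Homotopy types of subspace arrangements via diagrams of spaces}, Math. Ann. \textbf{295} (1993), 527--548.

\end{thebibliography}

\end{document}
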